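\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pq}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hatPC}{\widehat{\mathcal{P}}(\mathbb{C})}
\newcommand{\hatBC}{\widehat{\mathcal{B}}(\mathbb{C})}
\newcommand{\hsig}{\widehat{\sigma}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\nd}{{h\neq}}

\begin{document}

\title{A short proof of the Inoue--Kabaya formula for the complex volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue and Kabaya expressed Neumann's invariant of a parabolic representation of a link group, and hence the complex volume of a hyperbolic link, in terms of quandle homology.
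We give a short proof of their theorem, in which a coning operation on cellular chains replaces the triangulation built from the diagram.
We also correct a lemma used in the original definition of the cocycle.
\end{abstract}

\maketitle

\section{Introduction}

The volume and the Chern--Simons invariant of a finite volume hyperbolic 3-manifold combine into one number, the complex volume.
Neumann \cite{neumann} showed that it is determined by an element $\hbeta$ of the extended Bloch group $\hatBC$.
This element is read off from an ideal triangulation, and it makes sense for every boundary-parabolic representation \cite{zickert}.
For a link complement, one would rather start from a diagram.

Inoue and Kabaya \cite{IK} achieved this with the quandle $\Pq$ of parabolic elements of $\mathrm{PSL}(2,\C)$.
A shadow coloring $\Sh$ of a diagram by $\Pq$ gives a representation $\rho$ of the link group and a quandle cycle $C(\Sh)$.
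There are homomorphisms
\[
H^Q_2(\Pq;\Z[\Pq]) \xrightarrow{\ \varphi\ } H^\Delta_3(\Pq) \xleftarrow{\ \iota\ } H^\nd_3(\Pq) \xrightarrow{\ \hsig\ } \hatBC,
\]
where $H^\Delta_3$ is built from arbitrary tetrahedra with vertices in $\Pq$, and $H^\nd_3$ from non-degenerate ones.
Let $\psi$ be a lift of $\varphi$ through $\iota$.
Their main theorem \cite[Theorem 7.5]{IK} states that
\begin{equation}\label{eq:main}
\hsig(\psi([C(\Sh)]))=\hbeta(\rho).
\end{equation}
For a hyperbolic link, it follows that the complex volume is a quandle cocycle invariant.

The original proof realizes $\varphi(C(\Sh))$ as a triangulation with four tetrahedra at each crossing.
These tetrahedra may degenerate, and much of the work goes into this problem.
One proves that $[C(\Sh)]$ is independent of the region coloring, realizes every quandle cycle by a diagram on a surface, moves the colors into general position, and passes to a second triangulation.
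The face pairings are then matched with the algebraic boundary.
Finally, a parity condition is deduced from a further result of Neumann and the homology of the link complement.

We prove (\ref{eq:main}) for all links and all shadow colorings without any of these steps (Theorem \ref{thm:main}).
Label the cells of any cell structure on the link exterior by elements of $\Pq$, and send each cell to the cone from its label over the image of its boundary.
The resulting class in $H^\Delta_3(\Pq)$ depends only on $\rho$.
For the cell structure with one 3-cell over each region of the diagram, this rule gives $\varphi(C(\Sh))$.
For a triangulation, it gives the sum of the tetrahedra, and two telescoping sums show that $\hsig$ sends this to $\hbeta(\rho)$.
Degenerate tetrahedra are dealt with once, by a scaling argument that involves no links: $\iota$ is onto and $\hsig$ vanishes on its kernel.
Apart from textbook facts, we use only Neumann's theorem on $\hbeta$ (Theorem \ref{thm:neumann}), on which \cite{IK} also rests.

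The scaling argument also repairs the definition of $\psi$.
Lemma 7.2 of \cite{IK} asserts that $\iota$ is injective, but its kernel is $\C\wedge_\Z\C$.
So the lift $\psi$ is not unique, and we prove (\ref{eq:main}) for every lift.

Several ingredients come from earlier work.
The map $\varphi$ is that of \cite{IK}.
The map $\hsig$ and the first telescoping sum are due to Dupont and Zickert \cite{DZ,zickert}.
The class attached to $\rho$ is a chain level version of one defined by Arciniega-Nev\'arez and Cisneros-Molina \cite{AC}, following Cisneros-Molina and Jones \cite{CJ}.
Our 3-cells correspond to the face-centered bipyramids of Adams \cite{adams}.
Killing homology by scaling is a standard device in the study of Bloch groups; see \cite{DS}.
The closest later treatment of (\ref{eq:main}) is by Nosaka \cite{nosaka}, who relates $C(\Sh)$ to the fundamental class under malnormality hypotheses, for hyperbolic links and certain prime knots.
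Cho \cite{cho} reworks the two triangulations of \cite{IK}, and recent studies of $\varphi$ and its variants include \cite{inoue,nosaka26}.

In Section \ref{sec:quandle}, we set up the chain complexes and the map $\varphi$.
Section \ref{sec:shadow} contains the coning construction and its evaluation on a diagram.
In Section \ref{sec:bloch}, we recall Neumann's invariant and study $\hsig$.
The main theorem is proved in Section \ref{sec:volume}, and the last section illustrates it.

\section{Quandle homology and simplicial quandle homology}\label{sec:quandle}

In this section, we fix notation and construct $\varphi$ by a recursion.

\subsection{Quandle of parabolic elements}
Let $G=\mathrm{PSL}(2,\C)$, regarded as a discrete group.
It acts on the set $\Pq$ of its parabolic elements by $g\cdot x=gxg^{-1}$, and the quandle operation is $x*y=y^{-1}\cdot x$.
We identify $(\C^2\setminus\{0\})/\pm$ with $\Pq$, equivariantly, by sending $\pm v$ to the map $w\mapsto w+\det(v,w)v$.
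Let $h:\Pq\to\C P^1$ send $\pm v$ to the line through $v$, which is its fixed point.

The quandle homology $H^Q_*(\Pq;\Z[\Pq])$ is the homology of the following complex.
Its generators in degree $n$ are symbols $r\otimes(x_1,\dots,x_n)$ with entries in $\Pq$, and a symbol is zero if $x_i=x_{i+1}$ for some $i$.
For a chain $a$, let $(a,x)$ be obtained by appending $x$, and $a*x$ by applying $*x$ to all entries.
The usual boundary map is determined by $\partial r=0$ and
\begin{equation}\label{eq:rack}
\partial(a,x)=(\partial a,x)+(-1)^n(a-a*x)\qquad(\deg a=n-1).
\end{equation}

\subsection{Simplicial quandle homology}
Let $C_n$ be the abelian group generated by tuples $(v_0,\dots,v_n)\in\Pq^{n+1}$, where a tuple is zero if two consecutive entries are equal.
The boundary map is the alternating sum of faces.
The simplicial quandle homology $H^\Delta_*(\Pq)$ is the homology of the complex of coinvariants $(C_*)_G$.
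In \cite{IK} no tuples are set to zero, which gives the same homology by the normalization theorem \cite[Theorem VIII.6.1]{maclane}.

For a chain $b$, the \emph{cone} $(v,b)$ is obtained by prefixing $v$ to each tuple.
Call $b$ a \emph{reduced cycle} if it is a cycle of positive degree, or a 0-chain with coefficient sum zero.
We have
\begin{equation}\label{eq:cone}
(v,(v,b))=0,\qquad\text{and}\qquad \partial(v,b)=b\ \text{ for a reduced cycle } b.
\end{equation}
More generally, $\partial(v,b)=b-(v,\partial b)$ when $\deg b>0$.

A tuple is \emph{non-degenerate} if the points $h(v_i)$ are distinct.
Such tuples span a subcomplex $C^\nd_*$.
We write $H^\nd_*(\Pq)$ for the homology of its coinvariants, and $\iota$ for the map induced by the inclusion.
Both $C_*$ and $C^\nd_*$ are resolutions of $\Z$ by (\ref{eq:cone}); in the second case, choose $h(v)$ away from the finitely many points occurring in $b$.

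\subsection{The map $\varphi$}
Fix $p\in\Pq$.
Define a map $\Phi$ from quandle chains to $C_*$, and then a map $\varphi$ to $(C_{*+1})_G$, by
\[
\Phi(r)=(r),\qquad \Phi(a,x)=\bigl(\Phi(a)-\Phi(a)*x,\ x\bigr),\qquad \varphi(a)=(p,\Phi(a)).
\]
This is well defined, since every tuple in $\Phi((a,x),x)$ ends with $x,x$.
In degree two we get the formula of \cite{IK}:
\begin{equation}\label{eq:phi}
\begin{split}
\varphi(r\otimes(x,y))={}&(p,r,x,y)-(p,r*x,x,y)\\
&-(p,r*y,x*y,y)+(p,(r*x)*y,x*y,y).
\end{split}
\end{equation}

\begin{lemma}\label{lem:phi}
The map $\varphi$ induces a homomorphism $H^Q_2(\Pq;\Z[\Pq])\to H^\Delta_3(\Pq)$, which is independent of $p$.
\end{lemma}

\begin{proof}
The map $\Phi$ commutes with $*x$.
For $b=\Phi(a)-\Phi(a)*x$ of degree $n-1$, we have $\partial(b,x)=(\partial b,x)+(-1)^nb$.
Comparing with (\ref{eq:rack}) gives $\partial\Phi=\Phi\partial$ by induction.
Since $x*x=x$, the chain $\Phi(a,x)=(\Phi(a),x)-(\Phi(a),x)*x$ vanishes in the coinvariants.
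Hence $\partial\varphi=-\varphi\partial$ in positive degrees.
For a cycle $a$, the difference $(p,\Phi(a))-(p',\Phi(a))$ is the boundary of $(p',(p,\Phi(a)))$.
\end{proof}

\section{Shadow coloring and fundamental class}\label{sec:shadow}

In this section, we attach a class in $H^\Delta_3(\Pq)$ to a parabolic representation, and compute it from a diagram.

\subsection{Shadow coloring}
View $S^3$ as $S^2\times[-1,1]$ with the top and the bottom collapsed to poles $o_+$ and $o_-$.
It carries the product orientation, where $S^2$ is oriented as seen from above.
Let $L$ be an oriented link lying over a diagram $D\subset S^2$.

A \emph{shadow coloring} $\Sh=(\mathcal A,\mathcal R)$ assigns elements of $\Pq$ to the arcs and the regions of $D$, subject to one rule.
When we pass from the right to the left of an arc colored $y$, the color of a region, or of an under-arc, changes by $*y$.
At a crossing $c$ of sign $\varepsilon_c$, consider the corner lying to the right of both strands.
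Let $r_c$ be its color, and let $x_c$ and $y_c$ be the colors of its under side and its over side.
Following \cite{CKS}, put
\[
C(\Sh)=\sum_c\varepsilon_c\, r_c\otimes(x_c,y_c).
\]
This is a cycle, because the two ends of each edge of $D$ contribute opposite terms to its boundary.

Let $M$ be the exterior of $L$ and $\Gamma=\pi_1(M,o_+)$.
For a region $U$, let $\gamma_U$ be the vertical path from $o_+$ to $o_-$ through $U$.
If $U$ lies on the right of an arc $\alpha$ and $U'$ lies across from it on the left, then $\mu_\alpha=\gamma_U\gamma_{U'}^{-1}$ is the Wirtinger generator of $\alpha$.
The coloring defines a representation $\rho:\Gamma\to G$ by $\rho(\mu_\alpha)=\mathcal A(\alpha)$.

The group $\Gamma$ acts from the left on the universal cover $\tM$.
Each component $E$ of $\partial\tM$ is preserved by its own oriented meridian $\mu_E\in\Gamma$, and $\mu_{gE}=g\mu_Eg^{-1}$.

\subsection{Fundamental class}
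Give $M$ a CW structure with $\partial M$ as a subcomplex, and let $[M]$ be the sum of its positively oriented 3-cells.
A \emph{labeling} is a $\rho$-equivariant map $v$ from the set of cells of $\tM$ to $\Pq$, such that every cell in a boundary component $E$ has label $\rho(\mu_E)$.
Define a map $f$ from the cellular chains of $\tM$ to $C_*$ by
\begin{equation}\label{eq:f}
f(\sigma)=(v(\sigma))\ \text{ if }\dim\sigma=0,\qquad f(\sigma)=\bigl(v(\sigma),f(\partial\sigma)\bigr)\ \text{ otherwise}.
\end{equation}
By (\ref{eq:cone}) and induction, $f$ is an equivariant chain map, and it vanishes on the cells of positive dimension in $\partial\tM$.
So $f([M])$ is a cycle of $(C_3)_G$.

\begin{lemma}\label{lem:class}
The class $[\rho]\in H^\Delta_3(\Pq)$ of $f([M])$ depends neither on the CW structure nor on the labeling.
\end{lemma}

\begin{proof}
Let $f'$ come from a second choice.
Homotope the identity of $(M,\partial M)$ to a cellular map from the first structure to the second.
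This map preserves $[M]$, and its lift to $\tM$ is equivariant and preserves each boundary component.
Let $F$ be the induced chain map followed by $f'$.
Then $F=f$ on $\partial\tM$.
Define inductively
\[
H(\sigma)=\bigl(v(\sigma),\ F(\sigma)-f(\sigma)-H(\partial\sigma)\bigr).
\]
The chain being coned is a reduced cycle by induction, so $\partial H+H\partial=F-f$.
The map $H$ is equivariant and vanishes on $\partial\tM$.
Thus $F([M])-f([M])=\partial H([M])$ in the coinvariants.
\end{proof}

\begin{theorem}\label{thm:diagram}
For every shadow coloring $\Sh$, we have $\varphi([C(\Sh)])=[\rho]$.
\end{theorem}

\begin{proof}
A second Reidemeister move changes neither $\rho$ nor the chain $C(\Sh)$, since the two new crossings give one term with opposite signs.
So we may assume that $D$ is connected and has a crossing.
Then $D$ is a four-valent graph whose regions are open discs.

The link cuts the vertical line through a crossing into an upper, a middle and a lower \emph{segment}.
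It cuts the vertical strip over an edge into an upper and a lower \emph{wall}.
Over each region lies a \emph{column}.
Take the tubular neighborhood of $L$ to be thin.
Then the poles and the parts in $M$ of the segments, walls and columns are cells, and a suitable subdivision of $\partial M$ completes them to a CW structure on $M$.

Let $\tilde o_+$ be the base point of $\tM$, and let $\tilde o_U$ be the end of the lift of $\gamma_U$ starting there.
Label the lifts of the poles equivariantly by $v(\tilde o_+)=p$ and $v(\tilde o_U)=\mathcal R(U)$.
This is consistent with the coloring rule, because $\tilde o_{U'}=\mu_\alpha^{-1}\tilde o_U$ for $U,U',\alpha$ as above.
Give each column, upper wall and upper segment the label of the pole at its top.
Give each lower wall and lower segment the label of the pole at its bottom.
Give each middle segment the label of its lower end.

Let $B_U$ be the lift of the column over $U$ with top $\tilde o_+$.
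Its bottom has label $r=\mathcal R(U)$.
Over each side of $U$, it meets the component $E$ of $\partial\tM$ reached by going straight down from $\tilde o_+$.
Thus $\mu_E$ is the Wirtinger generator of that side, and the label of $E$ is the color of the side.

Now apply (\ref{eq:f}), ignoring the cells of positive dimension in $\partial\tM$.
In $f(B_U)=(p,f(\partial B_U))$ the upper walls contribute nothing, as their images are already cones from $p$.
For a lower wall $W$, the lower segments contribute nothing to $f(W)=(r,f(\partial W))$, as their images are already cones from $r$.
Only the middle segments remain.

Consider a corner of $U$ whose under and over sides have colors $x$ and $y$.
Its middle segment, oriented upward, has image $(x,y)$.
Of the two lower walls at this corner, only the one beneath the over side contains this segment.
Therefore
\[
f(B_U)=\sum_{\text{corners of }U}\pm\,(p,r,x,y).
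\]
In the product orientation, the sign is $+$ exactly when the counterclockwise boundary of $U$ arrives at the corner along the over side.

These signs alternate around a crossing $c$.
The sign is $\varepsilon_c$ at the corner to the right of both strands.
Indeed, if both strands are drawn pointing up the page, the boundary arrives at this corner from the upper right, and that ray is the over side exactly when $c$ is positive.
So the four corners at $c$ contribute $\varepsilon_c$ times the four terms of (\ref{eq:phi}) for $r_c\otimes(x_c,y_c)$.
Summing over the regions gives $f([M])=\varphi(C(\Sh))$.
\end{proof}

\section{Extended Bloch group}\label{sec:bloch}

In this section, we recall Neumann's invariant and show that determinants supply the flattenings it requires.

\subsection{Neumann's invariant}
Consider an ideal tetrahedron with distinct ordered vertices $z_0,\dots,z_3\in\C P^1$.
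For an even permutation $(i,j,k,l)$, the edge $ij$ has the parameter
\[
z_{ij}=\frac{(z_i-z_l)(z_j-z_k)}{(z_i-z_k)(z_j-z_l)}.
\]
A \emph{flattening} assigns numbers $w_{ij}$ to the edges, equal on opposite edges, such that $w_{01}+w_{12}+w_{02}=0$ and $e^{w_{ij}}=(-1)^{\delta_{ij}}z_{ij}$ for some $\delta_{ij}\in\Z/2$.
It is written $[z;m,n]$, where $z=z_{01}$, $w_{01}=\Log z+m\pi i$ and $w_{12}=-\Log(1-z)+n\pi i$.

The group $\hatPC$ is generated by these symbols, with two kinds of relations.
The alternating sum of the five faces of an ideal 4-simplex is zero whenever the corresponding signed sum of the $w$'s vanishes at each edge.
Also, $[z;m,n]+[z;m',n']=[z;m,n']+[z;m',n]$.
The \emph{extended Bloch group} $\hatBC$ is the kernel of the map $\hatPC\to\C\wedge_\Z\C$ given by $w_{01}\wedge w_{12}$.
Neumann's extension of the Rogers dilogarithm is a homomorphism $R:\hatPC\to\C/\pi^2\Z$.

Let $K$ be an oriented complex of tetrahedra, glued along faces by maps preserving the vertex orders.
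Put $\varepsilon_\Delta=\pm1$ according as the order of $\Delta$ agrees with the orientation or not.
A \emph{normal path} is a closed path that avoids the edges, crosses faces transversely, and leaves each tetrahedron by a face other than the one it entered by.
It \emph{passes} the edge common to these two faces.
Flattenings of the tetrahedra form a \emph{strong flattening} if the following hold.
\begin{itemize}
\item[(a)] Along every normal path near a vertex, $\sum\pm\varepsilon_\Delta w_{ij}=0$.
The sum is over the edges passed, and $\pm$ is the sense of rotation about the edge as seen from the vertex.
Loops around a single edge are included.
\item[(b)] Along every normal path, $\sum\delta_{ij}=0$ in $\Z/2$.
\end{itemize}

Now let $K$ triangulate the space obtained from $M$ by coning off each boundary component.
The cone points are vertices, and other vertices are allowed.
Let $\widetilde K$ be the induced triangulation of $\tM$ with its boundary components coned off.
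A \emph{developing map} is a $\rho$-equivariant map $\zeta$ from the vertices of $\widetilde K$ to $\C P^1$ that is injective on each tetrahedron.
It makes the tetrahedra of $K$ into ideal tetrahedra.
Such a pair $(K,\zeta)$ exists: take a barycentric subdivision, and choose $\zeta$ generically away from the cone points.

\begin{theorem}[Neumann {\cite[Lemma 10.1, \S14, Corollary 14.6]{neumann}}; see also {\cite[\S6]{zickert}}]\label{thm:neumann}
For a strong flattening of $(K,\zeta)$, the element
\[
\hbeta(\rho)=\sum_\Delta\varepsilon_\Delta[z_\Delta;m_\Delta,n_\Delta]\in\hatBC
\]
depends only on $M$ and $\rho$.
If $L$ is hyperbolic and $\rho$ is the holonomy of its complete oriented structure, then
$R(\hbeta(\rho))=i(\mathrm{Vol}(S^3\setminus L)+i\,\mathrm{CS}(S^3\setminus L))$,
where $\mathrm{CS}$ is Meyerhoff's Chern--Simons invariant \cite{meyerhoff}.
\end{theorem}

\subsection{Flattenings from determinants}
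Let $(v_0,\dots,v_3)$ be a non-degenerate tuple.
Choose representative vectors and put $d_{ij}=\det(v_i,v_j)$.
Let $c_{ij}=c_{ji}$ be the logarithm of $\pm d_{ij}$ with imaginary part in $[0,\pi)$.
It is independent of the representatives and invariant under $G$.
For an even permutation $(i,j,k,l)$, the tetrahedron with vertices $h(v_i)$ has $z_{ij}=d_{il}d_{jk}/(d_{ik}d_{jl})$.
Hence
\begin{equation}\label{eq:w}
w_{ij}=c_{il}+c_{jk}-c_{ik}-c_{jl}
\end{equation}
is a flattening.
We denote its class in $\hatPC$ by $\hsig(v_0,\dots,v_3)$.

\begin{lemma}\label{lem:strong}
Suppose that the tetrahedra of an oriented complex $K$ carry non-degenerate tuples, which agree on glued faces up to the action of $G$.
Then {\rm(\ref{eq:w})} is a strong flattening.
\end{lemma}

\begin{proof}
(a) The number $a_{ijk}=c_{jk}-c_{ij}-c_{ik}$ depends only on the face $ijk$ and its corner $i$.
By (\ref{eq:w}),
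\[
a_{ijk}-a_{ijl}=\operatorname{sgn}(i,j,k,l)\,w_{ij}.
\]
Suppose that a path near the vertex $i$ enters $\Delta$ by $ijk$ and leaves by $ijl$.
Its sense of rotation is given by the orientation of $(i,j,k,l)$ in $K$, which is $\varepsilon_\Delta\operatorname{sgn}(i,j,k,l)$.
So, up to one overall sign, the term for $\Delta$ is $a_{ijk}-a_{ijl}$, and the sum telescopes.

(b) Put $s_{ij}=e^{c_{ij}}/d_{ij}$, so that $s_{ij}=-s_{ji}=\pm1$.
The product $s_{ijk}=s_{ij}s_{jk}s_{ki}$ is independent of the representatives, so it depends only on the oriented face $ijk$.
We have
\[
(-1)^{\delta_{ij}}=s_{il}s_{jk}s_{ik}s_{jl}=s_{ijk}s_{ijl}.
\]
Each time the path crosses a face, orient that face by the direction of the path and the orientation of $K$.
The entry and exit faces of a tetrahedron then induce the same direction on their common edge.
Thus $(-1)^{\delta_{ij}}$ is the product of the signs $s$ of these two oriented faces.
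In the product along a closed path, each such sign occurs twice.
\end{proof}

Condition (a) for the boundary of a 4-simplex shows that $\hsig$ vanishes on boundaries.
Moreover, expanding (\ref{eq:w}) gives $w_{01}\wedge w_{12}=\theta(\partial(v_0,\dots,v_3))$, where
\[
\theta(v_0,v_1,v_2)=c_{01}\wedge c_{02}+c_{02}\wedge c_{12}+c_{12}\wedge c_{01}.
\]
So $\hsig$ sends cycles into $\hatBC$, and we obtain $\hsig:H^\nd_3(\Pq)\to\hatBC$.

\begin{remark}
Any other $G$-invariant choice of the signs of the determinants gives the same map on homology.
Consider the complex of non-degenerate tuples equipped with arbitrary logarithms $c_{ij}=c_{ji}$ of $\pm d_{ij}$.
It is acyclic by coning, and (\ref{eq:w}) defines $\hsig$ on its homology of coinvariants as above.
Each choice of signs is an equivariant chain map from $C^\nd_*$ to this complex, equal to the identity in degree zero.
Any two such maps are equivariantly homotopic, since $C^\nd_n$ is a free $G$-module for $n>0$.
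\end{remark}

\section{Complex volume in terms of quandle homology}\label{sec:volume}

In this section, we show that $\hsig$ descends to $H^\Delta_3(\Pq)$, and then prove the main theorem.

\subsection{Degenerate tetrahedra}
Let $B\subset G$ be the upper triangular subgroup, $P\cong\C$ its unipotent subgroup, and $T=B/P$.
Then $\Pq=G/P$ and $h^{-1}(\infty)=T$.
For $q>0$, the group $H_q(P)=\bigwedge^q_\Z\C$ is a $\mathbb Q$-vector space \cite[V.6.4]{brown}.
Conjugation by $t=\operatorname{diag}(\sqrt2,1/\sqrt2)$ multiplies it by $2^q$.

\begin{proposition}\label{prop:descend}
The map $\iota:H^\nd_3(\Pq)\to H^\Delta_3(\Pq)$ is a split surjection, and $\hsig$ vanishes on its kernel.
The kernel is isomorphic to $\C\wedge_\Z\C$.
\end{proposition}

\begin{proof}
For each of the resolutions $A_*=C_*$ and $A_*=C^\nd_*$, there is a spectral sequence \cite[VII.5]{brown}
\[
E^1_{nq}=H_q(G;A_n)\Longrightarrow H_{n+q}(G),
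\]
natural in $A_*$, whose bottom row is $(A_*)_G$.
A tuple has trivial stabilizer unless it lies in a single fiber of $h$.
Only tuples lying in one fiber therefore contribute to the rows $q>0$.

For $C_*$, these tuples span the complex induced from $B$ by the normalized standard resolution of $T$.
By Shapiro's lemma, $E^2_{nq}=H_n(T;H_q(P))$ for $q>0$.
The element $t$ acts trivially on this group because $T$ is abelian \cite[III.8.1]{brown}, and it also acts by $2^q$.
So the group is zero, and the edge map $H_n(G)\to H^\Delta_n(\Pq)$ is an isomorphism for all $n$.

For $C^\nd_*$, the only terms with $q>0$ are $E^1_{0q}=H_q(P)$.
We get an exact sequence
\[
H_3(G)\xrightarrow{\ e\ }H^\nd_3(\Pq)\xrightarrow{\ d\ }H_2(P)\longrightarrow H_2(G)\xrightarrow{\ e\ }H^\nd_2(\Pq).
\]
In each degree, $\iota e$ is the isomorphism just found.
Hence $\iota$ is a split surjection, $e$ is injective, and $d$ restricts to an isomorphism $\ker\iota\to H_2(P)$.

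The scaling $\tau(v)=\sqrt2\,v$ commutes with $G$, so it acts on both spectral sequences.
As $\tau(gP)=gtP$, it acts on $H_2(P)$ as conjugation by $t^{-1}$, that is, by $1/4$.
Thus $\ker\iota=(\tau-1)\ker\iota$.
But $\tau$ adds $\log2$ to every $c_{ij}$ and leaves (\ref{eq:w}) unchanged, so $\hsig\circ(\tau-1)=0$.
\end{proof}

\begin{remark}
The exact sequence in this proof is that of \cite[Proposition 14.3]{neumann}.
The proposition shows that \cite[Lemma 7.2]{IK} fails.
The proof given there chooses, equivariantly, a point outside the fibers of $x_0$ and $x_1$ for each pair $(x_0,x_1)$.
When $h(x_0)=h(x_1)$, the stabilizer of the pair fixes no such point.
A similar point was corrected in the second version of \cite{AC}.
\end{remark}

\subsection{The main theorem}
By Proposition \ref{prop:descend}, there is a homomorphism
\[
\psi:H^Q_2(\Pq;\Z[\Pq])\longrightarrow H^\nd_3(\Pq)
\]
with $\iota\psi=\varphi$, and $\hsig\psi$ is the same for all lifts of $\varphi$.
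Since $\C/\pi^2\Z$ is divisible, $R\hsig\psi$ is the evaluation of a unique class
\[
[\mathrm{cvol}]\in H^2_Q\bigl(\Pq;\mathrm{Hom}(\Z[\Pq],\C/\pi^2\Z)\bigr).
\]

\begin{theorem}[Inoue--Kabaya]\label{thm:main}
Let $\Sh$ be a shadow coloring by $\Pq$ of a diagram of an oriented link $L$, and let $\rho$ be the associated representation.
Then
\[
\hsig(\psi([C(\Sh)]))=\hbeta(\rho)\in\hatBC.
\]
If $L$ is hyperbolic and $\rho$ is the holonomy of its complete oriented structure, then
\[
\langle[\mathrm{cvol}],[C(\Sh)]\rangle=i\bigl(\mathrm{Vol}(S^3\setminus L)+i\,\mathrm{CS}(S^3\setminus L)\bigr).
\]
\end{theorem}

\begin{proof}
Take $(K,\zeta)$ as in Theorem \ref{thm:neumann}, and lift $\zeta$ through $h$ to an equivariant map $v$ with values in $\Pq$.
At the cone point over $E$ we take $\rho(\mu_E)$; its fixed point is the value of $\zeta$ there, by equivariance.
The remaining vertices are permuted freely, so they can be lifted one orbit at a time.
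Put
\[
Z=\sum_\Delta\varepsilon_\Delta\,(v_0,v_1,v_2,v_3)\in(C^\nd_3)_G,
\]
where the $v_i$ are the labels of the vertices of a lift of $\Delta$.
Lemma \ref{lem:strong} gives $\hsig(Z)=\hbeta(\rho)$.

Truncating $K$ at the cone points gives a CW structure on $M$.
Give each truncated simplex the label of the first vertex of the original simplex.
By induction on dimension, (\ref{eq:f}) sends it to the tuple of its vertex labels, since the faces containing the first vertex contribute nothing.
Thus $f([M])=Z$.
By Lemma \ref{lem:class} and Theorem \ref{thm:diagram},
\[
\iota([Z])=[\rho]=\varphi([C(\Sh)])=\iota(\psi([C(\Sh)])).
\]
Proposition \ref{prop:descend} now gives $\hsig(\psi([C(\Sh)]))=\hsig(Z)=\hbeta(\rho)$.
The second assertion follows by applying $R$.
\end{proof}

\section{Example}

In this section, we look at the two extreme kinds of colorings.

Suppose first that all the tetrahedra (\ref{eq:phi}) occurring in $\varphi(C(\Sh))$ are non-degenerate, as in the computation for the $5_2$ knot in \cite[\S8]{IK}.
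Then $\varphi(C(\Sh))$ is itself a lift.
So $\hbeta(\rho)$ is the signed sum of the values of $\hsig$ on these tetrahedra, four for each crossing.

Suppose instead that all the arc colors have the same fixed point.
Then every tetrahedron at a crossing is degenerate, whatever $p$ and the region colors are.
The arc colors commute, so we may give all regions the color $r$ of one arc.
Since $r*x=r$ for every arc color $x$, the terms of (\ref{eq:phi}) cancel in pairs.
Theorem \ref{thm:main} gives $\hbeta(\rho)=0$, with no change of triangulation.

\end{document}
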